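# All-Loop BDS Constants from Wilson Loops with Many Scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the pentagon OPE to compute the constant in the BDS ansatz of planar $\mathcal N=4$ super Yang-Mills theory to all loop orders. Inserting many scalars on a null Wilson loop cuts it into pieces whose gluing is protected by supersymmetry. The flux-tube integrals then become Gaussian and give $C_A=5\ln\det(1+K)-\frac52\zeta_2\Gamma_{\rm cusp}$, where $K$ is the BES kernel. Soft-collinear factorization shows that amplitudes and Wilson loops share this constant. Combined with the known large-spin structure constants, it also fixes the constant for form factors. Both formulas were recently conjectured by Basso, and the two constants had been established separately only through three loops.

## I. Introduction

The logarithm of the planar MHV amplitude in $\mathcal N=4$ super Yang-Mills theory, divided by its tree value, has the form [1]

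$$\ln M_n=\sum_{L\ge1}g^{2L}\big(f_0^{(L)}+\epsilon f_1^{(L)}+\epsilon^2f_2^{(L)}\big)M_n^{(1)}(L\epsilon)+C_A+R_n+O(\epsilon).\tag{1.1}$$

Here $g^2=\lambda/16\pi^2$, and the remainder $R_n$ vanishes for $n=4,5$. The constant $C_A=\sum_{L\ge2}g^{2L}C_A^{(L)}$ does not depend on $n$. Stress-tensor form factors have an analogous constant $C_F$.

Four particles determine only one combination of $f_2^{(L)}$ and $C_A^{(L)}$. Spradlin, Volovich and Wen separated the two at three loops by means of the five-particle amplitude, finding $C_A^{(3)}/8=17.8241\pm0.0009$ [2]. The three-loop values are now known analytically [3,4].

Recently Basso conjectured [4] that

$$C_A=5D-\tfrac52\zeta_2\Gamma,\qquad C_F=2D-\tfrac12D_0-\tfrac12\zeta_2\Gamma,\tag{1.2}$$

where $\Gamma$ is the cusp anomalous dimension and

$$D=\ln\det(1+K),\qquad D_0=\tfrac14\ln\frac{\sinh4\pi g}{4\pi g}.$$

His evidence is agreement through three loops and at leading order at strong coupling. At four loops the available calculations [5,6] test only $C_A-2C_F$. As he points out, the pentagon OPE does not compute $C_A$ directly, since the constant cancels from the ratios that it describes.

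In this paper we derive (1.2) to all orders in $g$. The inputs are:

1. the duality between amplitudes, Wilson loops and null correlators;
2. the pentagon OPE for scalars [7,8], applied also to scalars on adjacent edges as explained in section II D;
3. the non-renormalization of half-BPS two- and three-point functions [9];
4. soft-collinear factorization [10];
5. for $C_F$ only, Georgoudis' formula for large-spin structure constants [11].

Sections II and III compute the constant $C_W$ of the Wilson loop. Section IV shows that $C_A=C_W$ and obtains $C_F$. The equality $C_A=C_W$ had been observed at two loops [12] and was expected from scheme independence [13].

Several ideas are borrowed. Long bridges decouple planar faces in the hexagon formalism [14]. The determinant $D$ appeared as a Gaussian normalization in [15], and Belitsky showed that a dense gas of flux-tube scalars is Gaussian [16]. The product found in section III is of the Moyal type familiar from open string field theory [17].

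## II. Outline of the Calculation

### A. Isolating the constant

After the poles are subtracted, the amplitude, the null Wilson loop [18] and the Sudakov form factor take the form

$$\begin{aligned}\ln M_n&=\textstyle\sum_ih_A(x_{i,i+2}^2)+\tfrac14\Gamma F_n+R_n+C_A,\\ \ln W_n&=\textstyle\sum_ih_W(x_{i,i+2}^2)+\tfrac14\Gamma F_n+R_n+C_W,\\ \ln\mathcal F(Q^2)&=2h_A(Q^2)+\tfrac14\zeta_2\Gamma+C_F.\end{aligned}\tag{2.1}$$

The $x_i$ are the cusps of the polygon. The functions $h_A,h_W$ are quadratic in the logarithm of their argument, and we call their constant terms $k_A,k_W$. All three $C$'s vanish at one loop.

When all $x_{i,i+2}^2$ are equal, the one-loop finite parts are

$$F_4=8\zeta_2,\qquad F_5=\tfrac{15}2\zeta_2,\qquad F_6=9\zeta_2+\sum_{i=1}^3{\rm Li}_2(1-1/v_i),$$

with $v_i$ the cross-ratios.

We use Weyl rescalings $x_{ij}^2\to\lambda_i\lambda_jx_{ij}^2$ to set every $x_{i,i+2}^2=1$, in both the square and the hexagon. In the limit $(v_1,v_2,v_3)\to(1,0,0)$ the remainder vanishes and

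$$\ln\frac{W_4^3}{W_6^2}=C_W+\tfrac52\zeta_2\Gamma+\tfrac14\Gamma(\ln^2v_2+\ln^2v_3).\tag{2.2}$$

Both $W_4^3$ and $W_6^2$ have twelve cusps, so $k_W$ has canceled. Our aim is to compute this ratio.

### B. Strategy: cutting the loop

Place $J=2\ell$ scalars $y\cdot\phi$, with $y^2=0$, on an edge. Push them toward its first cusp and keep the leading power. We call the result a *corner state*.

At leading power the scalars in the middle of the string sit at the cusp and carry no derivatives, so the middle is locally half-BPS. The wave function and the mixing with the Wilson line can displace some scalars, but by planarity only from the two ends inward. For the states used below, the number displaced is bounded at each order in $g$, independently of $J$. A corner state is therefore a matrix, whose two indices label the configurations of its two ends.

Insert corner states with polarizations $y_1,y_2,y_3$ at the cusps $x_1,x_3,x_5$ of a hexagon. At tree level they are joined by three bundles of $\ell$ propagators. Each bundle cuts off an *ear*, bounded by two edges of the loop.

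A connected planar correction at $L$ loops spans at most $L+1$ neighboring propagators. For large $\ell$ it therefore either belongs to a single ear, or touches neither the Wilson line nor the displaced scalars.

Corrections of the second kind lie in a bundle or in the central triangle. They are the same diagrams that correct correlators of long half-BPS single traces. The protection of the two-point function makes the bundle corrections vanish. The protection of the three-point function, which has two such triangles, then makes the triangle corrections vanish.

Only the ears remain, and each is a bilinear form on the end configurations. Corner states at opposite cusps of a square produce two ears. In our frame all these ears are identical, so the bilinear form can be absorbed into the matrices. Dividing by the tree-level propagators, we obtain

$$\langle\text{square with two states}\rangle={\rm tr}\,\Phi_1\Phi_2,\qquad\langle\text{hexagon with three states}\rangle={\rm tr}\,\Phi_1\Phi_2\Phi_3.\tag{2.3}$$

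The absence of a coupling-dependent prefactor in (2.3) is what will fix $C_W$.

### C. Review of the flux-tube rules

Write $J_n=J_n(2gt)$ and $(f,h)=\int_0^\infty\frac{dt}t\frac{fh}{e^t-1}$. Define the matrices, for $m,n\ge1$,

$$B_{mn}=(J_m,J_n),\qquad K_{mn}=2n(-1)^{n(m+1)}B_{mn},$$

$$\Sigma={\rm diag}\big((-1)^{n+1}\big),\qquad Q={\rm diag}\big(n(-1)^{n+1}\big),\qquad A=Q(1+K)^{-1}.$$

The matrix $A$ is symmetric, $K_{mn}=O(g^{m+n})$, and $\Gamma=4g^2A_{11}$ [19].

To a scalar of rapidity $u$ associate

$$\rho^\pm=e^{t/2\pm iut}-J_0,\qquad k_n^\pm=-(J_n,\rho^\pm),\qquad U=k^++k^-,\qquad V=\Sigma(k^+-k^-).$$

In the notation of [8], $U=2\kappa$ and $V=-2i\tilde\kappa$. The scalar pentagon transition [7,8] is

$$\ln\big[gP(u|u')\big]=(\rho^-,\rho'^+)+\tfrac12\big[UA(U'-V')+VA(U'+V')\big],\tag{2.4}$$

where primes refer to $u'$. The measure is $\mu(u)=\lim_{u'\to u}1/[i(u-u')P(u|u')]$. The mirror rotation $\gamma$, which moves a scalar to the neighboring edge, satisfies $P(u^{-\gamma}|u')=P(u'|u)$.

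A state of $J$ identical scalars is a symmetric function $\chi(u_1,\dots,u_J)$. Its ordered wave function is $\chi/\prod_{i<j}P(u_i|u_j)$. When the arguments of $P$ are sets, we mean the product over all pairs. Propagation across a square is free, with measure

$$d\mu(u)=\frac1{J!}\prod_i\frac{\mu(u_i)du_i}{2\pi}\prod_{i\ne j}\frac1{P(u_i|u_j)}.\tag{2.5}$$

Attaching a pentagon to an edge replaces $\chi$ by

$$\psi(u)=\int d\mu(u')\,P(u|u')\,\chi(u').\tag{2.6}$$

These rules compute the loop with insertions divided by the loop without them.

### D. Choosing the contours

Pushing a state into a corner multiplies it by $e^{ip\sigma}$ with $\sigma\to\infty$. The leading power comes from closing every contour on the nearest singularity, which is the cut at $u\in\frac i2+[-2g,2g]$. We parametrize this contour by

$$u=\tfrac i2+g(z+1/z),\qquad|z|=1.\tag{2.7}$$

Corner states are thus symmetric functions on the circle. We take power series in $g$ whose coefficients are polynomials in the power sums $\sum_iz_i^{\pm n}$. The square with two corner states gives

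$$\langle\chi_1,\chi_2\rangle=\oint d\mu\,\chi_1\chi_2.\tag{2.8}$$

For the hexagon, the limit in (2.2) flattens the cusps $x_3$ and $x_5$. What remains is a square with $\chi_1$ in the left corner of its bottom edge. Pentagons attached to its right and top edges emit the states $\psi_2$ and $\psi_3$ given by (2.6).

Two of the three bundles now join adjacent edges of the square. Seen from one edge, the adjacent edge lies at infinite $\sigma$. It absorbs only the leading tail of the ordered wave function, which is again the contribution of the cut. The same scalar has rapidity $u^{-\gamma}$ in the frame of the second edge. The third bundle lies on the circle because $\chi_1$ is a corner state.

The bundles do not cross, so no S-matrix appears. With $w_1,w_2,w_3$ their sets of $\ell$ rapidities, free propagation gives

$$\mathcal V(\chi_1,\chi_2,\chi_3)=\oint\prod_{i=1}^3d\mu(w_i)\,\frac{\chi_1(w_3,w_1)}{P(w_3|w_1)}\,\frac{\psi_2(w_1^{-\gamma},w_2)}{P(w_1^{-\gamma}|w_2)}\,\frac{\psi_3(w_2^{-\gamma},w_3)}{P(w_2^{-\gamma}|w_3)}.\tag{2.9}$$

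We test this formula in two ways in section III B.

The cross-ratios enter only through translations $e^{-E\tau+ip\sigma}$, which we have omitted. Near a cusp of a square or a pentagon, $2\tau$ and $2\sigma$ are the logarithms of the fractional distances along the two edges, shifted by logarithms of ratios of invariants. The translations are therefore linear in $\ln v_2$ and $\ln v_3$.

At each loop order the hexagon is a polynomial in these logarithms, while (2.3) does not depend on them. We may thus set them to zero and conclude that

$${\rm tr}\,\Phi_1\Phi_2=W_4\,\langle\chi_1,\chi_2\rangle,\qquad{\rm tr}\,\Phi_1\Phi_2\Phi_3=W_6\,\mathcal V(\chi_1,\chi_2,\chi_3),\tag{2.10}$$

with $\ln(W_4^3/W_6^2)=C_W+\frac52\zeta_2\Gamma$.

## III. The Wilson Loop Constant

### A. The transition on the circle

Let $\alpha_n=i^nz^{-n}$, $\beta_n=i^nz^n$ and $\xi=\alpha+\beta$. On the contour (2.7), with $\theta=g(z+1/z)$, we have

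$$e^{i\theta t}=J_0+\sum_n\xi_nJ_n,\qquad\int_0^\infty\frac{dt}tJ_ne^{-i\theta t}=\frac{(-1)^n\alpha_n}n.$$

It follows that

$$\rho^+=\textstyle\sum_n\xi_nJ_n,\qquad k^+=-B\xi,\qquad k^-=Q^{-1}\alpha+B\Sigma\xi.\tag{3.1}$$

Split $\xi=\xi_o+\xi_e$ into its odd and even components. The definition of $K$ gives

$$A^{-1}\xi_e=Q^{-1}\xi_e-2B\xi_e,\qquad A^{-1}\xi_o=Q^{-1}\xi_o+2\Sigma B\xi_o.$$

Introduce coordinates $(a_n,b_n)=(\alpha_n,\beta_n)$ for odd $n$ and $(a_n,b_n)=(-\beta_n,\alpha_n)$ for even $n$. Then $\xi=b+\Sigma a$ and

$$U=Q^{-1}a+A^{-1}\xi_e,\qquad V=Q^{-1}b-A^{-1}\xi_o.\tag{3.2}$$

Substitute (3.2) for the primed variables in (2.4). The terms containing $A^{-1}$ give $\frac12(U-\Sigma V)\cdot\xi'=k^-\cdot\xi'$, which cancels $(\rho^-,\rho'^+)=-k^-\cdot\xi'$. Substituting also for the unprimed variables, we find $gP=e^{\mathcal P(q,q')}$, where $q=(a,b)$ and

$$2\mathcal P(q,q')=aG(a'-b')+bG(a'+b')-\xi Q^{-1}\xi',\qquad G=Q^{-1}AQ^{-1}=(1+K)^{-1}Q^{-1}.\tag{3.3}$$

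Since $\mathcal P$ is bilinear, the same formula holds for sets of rapidities, with $q$ summed over the set.

At $g=0$ it reduces to $\mathcal P_0=\sum_n(-1)^n\alpha_n\beta_n'/n=-\ln(1-z'/z)$. Hence (2.5) is $g^{J^2}$ times the Haar measure of $U(J)$ times $e^{-(\mathcal P-\mathcal P_0)(q,q)}$. The explicit powers of $g$ total $g^{J^2}$ in (2.8) and $g^{3J^2/2}$ in (2.9), and we absorb them into the states.

### B. The Gaussian integrals

The Haar moments of the power sums are exactly Gaussian up to degree $J$ [20]. Thus $d\mu$ may be replaced by $Dq\,e^{-\mathcal P(q,q)}$, where $Dq$ is the flat measure with $\int Dq\,e^{-\mathcal P_0(q,q)}=1$. This gives

$$\langle\chi_1,\chi_2\rangle=\int Dq\,e^{-\mathcal P(q,q)}\chi_1\chi_2.\tag{3.4}$$

In (2.9), let $r_i$ be the variables of $w_i$, let $q_2,q_3$ be those integrated over in $\psi_2,\psi_3$, and set $q_1=r_3+r_1$. The mirror relation removes every $\gamma$. For example, the kernel of $\psi_2$ divided by $P(w_1^{-\gamma}|w_2)$ is $\exp[\mathcal P(q_2,r_1)+\mathcal P(r_2,q_2)-\mathcal P(r_2,r_1)]$. We obtain

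$$\mathcal V=\int Dr_1Dr_2Dr_3Dq_2Dq_3\;e^{-S}\,\chi_1(q_1)\chi_2(q_2)\chi_3(q_3),$$

$$S=\sum_{i=1}^3\mathcal P(r_i,r_i)+\mathcal P(r_3,r_1)+\mathcal P(q_2-r_2,q_2-r_1)+\mathcal P(q_3-r_3,q_3-r_2).\tag{3.5}$$

The couplings between different circles survive at $g=0$, so we must check that the Gaussian replacement is still exact. Give $\alpha_n$ weight $-n$ and $\beta_n$ weight $n$. Each circle integral vanishes unless its total weight is zero.

List the circles in the order $r_1,q_2,r_2,q_3,r_3$. Every $\mathcal P_0$ coupling in (3.5) takes $\alpha$ from a later circle and $\beta$ from an earlier one, so weight flows in one direction only. The flow across any gap in the list is then bounded by the degree $d$ of the inserted polynomial, and no circle sees a degree above $3d$.

Equation (3.5) is therefore exact for $\ell\ge3d$. At a given order in $g$ only finitely many modes contribute, so we may work with finite matrices.

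Now put

$$r_1=\tfrac12(q_1+q_2-q_3)+\delta_1,\qquad r_2=\tfrac12(q_2+q_3-q_1)+\delta_2,$$

and define the antisymmetric and symmetric parts

$$\Omega(q,q')=\mathcal P(q,q')-\mathcal P(q',q),\qquad\mathcal S(q,q')=\mathcal P(q,q')+\mathcal P(q',q).$$

The terms linear in $\delta_i$ cancel, leaving

$$S=\tfrac12\sum_{i=1}^3\big[\mathcal P(q_i,q_i)+\Omega(q_i,q_{i+1})\big]+\tfrac12(\mathcal S+i\Omega)(\delta_1-i\delta_2,\delta_1+i\delta_2),\tag{3.6}$$

with $q_4=q_1$. From (3.3),

$$\Omega=bGa'-aGb',\qquad\mathcal S+i\Omega=(a+ib)G(a'-ib')-\xi Q^{-1}\xi'.\tag{3.7}$$

Use $(a+ib,\xi)$ as coordinates for the first argument and $(a'-ib',\xi')$ for the second. These coordinates do not depend on $g$, and in them $\mathcal S+i\Omega$ is block diagonal. Its determinant is thus proportional to $\det G$. The integral over $\delta_1,\delta_2$ therefore equals its $g=0$ value times

$$\Delta=\det(1+K).$$

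Equation (3.6) provides two tests of (2.9). First, it is cyclically symmetric in the three states, as the trace in (2.3) requires. This symmetry was not present in the way (2.9) was built.

Second, the dependence on the cross-ratios cancels. On the circle, the energy $E=1+2g(AU)_1$ and the momentum $p=2u-2ig(AV)_1$ become

$$E-1=2g(Ga)_1,\qquad ip+1=2g(Gb)_1,$$

and the mirror rotation acts on these expressions as $(a,b)\to(-b,a)$. Translate the two attached pentagons by $(\tau_2,\sigma_2)$ and $(\tau_3,\sigma_3)$, and let $s=\sigma_2+\tau_3$, $t=\tau_2-\sigma_3$. Up to a redefinition of the $\chi_i$, this inserts the exponential of

$$2g\big[G\big(s\,a(\delta_1)+t\,b(\delta_1)-t\,a(\delta_2)+s\,b(\delta_2)\big)\big]_1.$$

By (3.7) the $\delta$ integral turns it into $e^{\Gamma(s^2+t^2)/2}$. For $v_2=e^{-2s}$ and $v_3=e^{-2t}$ this cancels the double logarithms of $W_6$, to all orders in $g$.

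### C. A projector

Let $\hat a=(1+K^T)^{-1}a$ and $\hat q=(\hat a,b)$. Since $G$ is symmetric, $G=Q^{-1}(1+K^T)^{-1}$. Hence $\Omega(q,q')=\Omega_0(\hat q,\hat q')$ and $Dq=\Delta\,D\hat q$, where the subscript $0$ denotes $g=0$. Define

$$\hat\chi(\hat q)=\chi(q)\exp\tfrac12\big[\mathcal P_0(\hat q,\hat q)-\mathcal P(q,q)\big].$$

This is an invertible map on our class of wave functions. Equations (3.4) and (3.6) become

$$\langle\chi_1,\chi_2\rangle=\Delta\,\langle\hat\chi_1,\hat\chi_2\rangle_0,\qquad\mathcal V(\chi_1,\chi_2,\chi_3)=\Delta^4\,\mathcal V_0(\hat\chi_1,\hat\chi_2,\hat\chi_3).\tag{3.8}$$

Three of the four powers of $\Delta$ come from the measures $Dq_i$ and one from the $\delta$ integral.

The form $\mathcal P_0$ involves only $\alpha$ of its first argument and $\beta$ of its second. Therefore $\int Dq\,e^{-\mathcal P_0(q-r,q-r')}=1$ for any $r,r'$. Apply this in (3.5) to $q_2$, $q_3$ and $r_2$, and then to $r_1$ at fixed $q_1$. The result is $\mathcal V_0(\hat\chi,1,1)=\langle\hat\chi,1\rangle_0$.

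Let $\chi_*$ be the state with $\hat\chi_*=1$, and let $\Phi_*$ be its matrix. By (2.10) and (3.8), every corner state $\Phi$ satisfies

$${\rm tr}\,\Phi\,\Phi_*^2=c\;{\rm tr}\,\Phi\,\Phi_*,\qquad c=\Delta^3\,\frac{W_6}{W_4},$$

and in addition ${\rm tr}\,\Phi_*^2=\Delta W_4$.

Every configuration of the two ends is realized by some state of $J$ scalars, and the power sums generate the symmetric functions on the circle. So $\Phi$ is arbitrary, and $\Pi=\Phi_*/c$ is a projector. Its rank is

$${\rm tr}\,\Pi^2=\frac{W_4^3}{\Delta^5\,W_6^2}.\tag{3.9}$$

The rank of a projector cannot vary with $g$, and at $g=0$ the right side equals one. Hence $W_4^3/W_6^2=\Delta^5$, that is,

$$C_W=5\ln\det(1+K)-\tfrac52\zeta_2\Gamma.\tag{3.10}$$

The choice of origin for $\tau$ and $\sigma$ in section II D can be checked independently. A constant shift would change (3.10) only by a multiple of $\Gamma$, as the calculation of the translations shows. The right side of (3.10) already vanishes at one loop, as it must, so no such term is present.

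## IV. The All-Loop BDS Ansatz

To pass from Wilson loops to amplitudes we compare three limits. In each, a nearly on-shell scalar travels along a null segment. Soft-collinear factorization [10] splits the process into on-shell hard vertices, a jet function for the scalar, and soft Wilson lines. In the planar limit the Wilson lines form one contour for each color line.

Let $j(T)$ be the jet function at proper time $T$, normalized to one at tree level. Let $S_A$ and $S_W$ be the soft limits of $M_5/M_4$ and $W_5/W_4$.

The first limit is the pole $x_{14}^2\to0$ of the six-particle NMHV amplitude $\mathcal A$, in a component with scalar exchange, divided by its tree value. The hard vertices are two four-particle amplitudes. Four of the six color lines are scaleless wedges. The other two acquire a short null edge from the exchanged scalar, and each contributes $S_W$. Thus

$$\mathcal A\to M_4M_4'\int_0^\infty dT\,x_{14}^2\,e^{-Tx_{14}^2}\,j(T)\,S_WS_W'.\tag{4.1}$$

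The second limit is the same pole in position space. The ratio $\mathcal A/M_6$ is also obtained from the null-hexagon limit of the stress-tensor supercorrelator [21]. There the scalar runs from $x_1$ to $x_4$ and cuts the hexagon into two squares. At each end it adds a soft leg to a form factor, which contributes $S_A$. With $T=1/4\omega$,

$$\mathcal A\to M_6\,\frac{W_4W_4'}{W_6}\int_0^\infty d\omega\,x_{14}^2\,e^{-\omega x_{14}^2}\,j(1/4\omega)\,S_AS_A'.\tag{4.2}$$

The third is the null-polygon limit of the correlator of $n$ half-BPS operators of dimension two, divided by its tree value [22]:

$$\mathcal G_n\to W_n^2\int\prod_{i=1}^nd\omega_i\,x_{i,i+1}^2\,e^{-\omega_ix_{i,i+1}^2}\,j(1/4\omega_i)\,\mathcal F(4\omega_i\omega_{i+1}x_{i,i+2}^2).\tag{4.3}$$

The Laplace transform is invertible on polynomials in logarithms, so we may compare integrands. Set $x_{i,i+2}^2=1$, and set $T$ and all the $\omega$'s to $e^{-\gamma_E}$. All logarithms then vanish if the $\overline{\rm MS}$ scale is $1$ in (4.1) and $2e^{-\gamma_E}$ in the position-space factors.

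At this point let $k_J$ be the value of $\ln j$. Let $X$ and $\ln H_n$ be the logarithms of the integrands of $\mathcal A$ and $\mathcal G_n$, with the tree-level weights removed. We write $\simeq$ for equality up to a coupling-independent multiple of $\zeta_2\Gamma$. Inserting (2.1) into (4.1), (4.2) and (4.3) gives, respectively,

$$\begin{aligned}X&\simeq k_J+8k_A+2k_W+2C_A,\\X&\simeq k_J+8k_A+2k_W+C_A+C_W,\\\ln H_4&\simeq4k_J+8k_A+8k_W+4C_F+2C_W.\end{aligned}\tag{4.4}$$

The first two lines give $C_A\simeq C_W$. Both constants vanish at one loop, so

$$C_A=C_W=5\ln\det(1+K)-\tfrac52\zeta_2\Gamma.\tag{4.5}$$

This is the first formula in (1.2).

For the second formula we need $X$. Near the collinear limit, $\mathcal A$ is carried by a single flux-tube scalar, $\int du\,\mu(u)e^{-E\tau+ip\sigma}/2\pi$. Its pole at $e^{2\sigma}=-1$ comes from large $u$; for the comparison of this limit with perturbation theory see [23]. With $L=\ln u+\gamma_E$, the large-$u$ behavior is [11,24]

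$$\ln\frac\mu{\mu^{\rm tree}}\to-\tfrac12\Gamma L^2-\tfrac12\Gamma_vL+\Gamma_3,\qquad E\to1+\Gamma L+\tfrac12\Gamma_v,\qquad p\to2u-\tfrac\pi2\Gamma,$$

where $\Gamma_v$ and $\Gamma_3$ depend only on $g$.

The $u$ integral is then the Laplace transform in (4.1), with $T=ue^\tau$. Its exponent is

$$-\tfrac12\Gamma(L+\tau)^2-\tfrac12\Gamma_v(L+\tau)+\Gamma_3+\tfrac12\Gamma\tau^2,$$

up to a multiple of $\zeta_2\Gamma$. To obtain $\mathcal A$ one multiplies by $e^{-\Gamma(\sigma^2+\tau^2+\zeta_2)/2}$ and by the BDS-like ansatz [15]. The first factor removes the last term of the exponent, and the second contributes $6k_A+C_A$. Hence $X\simeq6k_A+C_A+\Gamma_3$.

Eliminating $X$ and $k_J$ from (4.4), all the scheme-dependent constants cancel. The one-loop values $\ln H_4=-4\zeta_2g^2$ and $\Gamma_3=5\zeta_2g^2$ fix the multiple of $\zeta_2\Gamma$, and we find

$$\ln H_4=4\Gamma_3-6\zeta_2\Gamma+4C_F-2C_A.\tag{4.6}$$

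The quantity $H_4$ is the hard function of large-spin twist-two structure constants [25], with the spin identified as $\sqrt{\omega_2\omega_4}$. Every term in (4.6) is known independently through three loops [3,4,11,24]:

| | $g^4$ | $g^6$ |
|---|---|---|
| $\ln H_4$ | $60\zeta_4$ | $-\frac{2146}3\zeta_6-\frac{272}3\zeta_3^2$ |
| $\Gamma_3$ | $-\frac{43}2\zeta_4$ | $\frac{925}6\zeta_6-\frac{56}3\zeta_3^2$ |
| $\zeta_2\Gamma$ | $-20\zeta_4$ | $154\zeta_6$ |
| $C_F$ | $4\zeta_4$ | $-\frac{181}3\zeta_6+16\zeta_3^2$ |
| $C_A$ | $-5\zeta_4$ | $\frac{250}3\zeta_6+40\zeta_3^2$ |

Both columns satisfy (4.6).

Georgoudis obtained from the hexagon formalism [11]

$$\ln H_4=4\Gamma_3-3\zeta_2\Gamma-2D-2D_0.\tag{4.7}$$

Equation (4.6) explains why the flux-tube coefficient $\Gamma_3$ appears in his result. Comparing the two gives

$$C_A-2C_F=D+D_0-\tfrac32\zeta_2\Gamma.\tag{4.8}$$

Together with (4.5), this is the second formula in (1.2).

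The expansion of (4.5) begins

$$C_A=-5\zeta_4g^4+\big(\tfrac{250}3\zeta_6+40\zeta_3^2\big)g^6-\big(\tfrac{2415}2\zeta_8+800\zeta_3\zeta_5\big)g^8+\dots\tag{4.9}$$

No data beyond one loop entered its derivation, so the first two terms are checks. The three-loop term gives $C_A^{(3)}/8=17.8220\ldots$, the exact value of the number estimated in [2].

Equation (4.5) supplies at every loop order the relation for which [2] needed a five-particle calculation. At four loops, for instance, the four-particle constant is

$$C_A^{(4)}-\tfrac14f_2^{(4)}=\tfrac{48}5\zeta_{5,3}+208\zeta_3\zeta_5+130\zeta_2\zeta_3^2-\tfrac{40819}{720}\zeta_8,$$

a value confirmed by direct integration, as reported in [4] (see also [6]). Therefore

$$f_2^{(4)}=-\tfrac{192}5\zeta_{5,3}-4032\zeta_3\zeta_5-520\zeta_2\zeta_3^2-\tfrac{828581}{180}\zeta_8.\tag{4.10}$$

This is the value predicted in [4]. It completes the four-loop ansatz, and hence the four-loop five-particle amplitude's logarithm through $O(\epsilon^0)$.

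Finally, (4.3) and (2.1) give $\ln H_5-\frac54\ln H_4=-\frac12C_W-\frac54\zeta_2\Gamma$. The normalization of the five-point null correlator is thus fixed to all loops:

$$H_5=H_4^{5/4}\,\det(1+K)^{-5/2}.\tag{4.11}$$

## V. Summary

We have derived the BDS constant of amplitudes and Wilson loops to all loop orders. Long bundles of scalars turn the Wilson loop into a trace of matrices, with no prefactor because half-BPS three-point functions are protected. The flux tube computes the same trace as a Gaussian integral. The requirement that a projector have fixed rank then gives $\det(1+K)^5$. Factorization carries this result over to amplitudes and relates it to form factors and null correlators.

The derivation is a perturbative physics argument from the inputs listed in section I, and is not a proof from the Lagrangian. The pentagon OPE is itself a bootstrap result. We have applied it to scalars on adjacent edges, where the contour rule (2.9) is supported by the large-$\sigma$ argument and the two tests given above.

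The formula for $C_F$ also inherits the status of (4.7), which uses a relation between hexagon factors checked through five loops [11]. The formula for $C_A$ does not depend on it. We have not determined the scheme-dependent coefficients $f_1^{(L)}$ and $f_2^{(L)}$ to all orders. A direct four-loop calculation with five particles would test $C_A^{(4)}$ on its own.
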